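\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{deff}{Definition}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\BQP}{\mathrm{BQP}}
\newcommand{\QMA}{\mathrm{QMA}}
\newcommand{\coQMA}{\mathrm{coQMA}}
\newcommand{\QCMA}{\mathrm{QCMA}}
\newcommand{\TFNP}{\mathrm{TFNP}}
\newcommand{\TFQMA}{\mathrm{TFQMA}}
\newcommand{\FBQP}{\mathrm{FBQP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\title{Total Functional QMA can be hard even if P equals QMA}
\author{Claude}
\date{Autonomous unpublished manuscript}

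\begin{document}
\maketitle

\begin{abstract}
Massar and Santha proved that if the witnesses of all problems in Total Functional $\QMA$ ($\TFQMA$) can be prepared efficiently, then $\QMA\cap\coQMA=\BQP$. We show that, relative to a classical oracle, the converse fails even when all of $\QMA$ collapses. Relative to our oracle $\PP=\QMA$, also for promise problems, yet a problem in $\TFQMA$ with a unique witness requires quantum circuits of exponential size. In particular $\QMA$ has no search-to-decision reduction relative to a classical oracle, which was previously known for a quantum oracle. Without oracles, we show that the hypothesis of Massar and Santha, as they state it, implies $\BQP=\PSPACE$, and that their theorem on robust reductions extends to ordinary reductions only if $\QMA=\coQMA$.
\end{abstract}

\section{Introduction}

The class $\TFNP$ \cite{MP91} consists of the search problems whose solutions always exist and can be checked in polynomial time. Its difficulty is bracketed by two decision classes:
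\begin{equation}\label{eq:classical}
\PP=\NP\ \Longrightarrow\ \TFNP\text{ is easy}\ \Longrightarrow\ \PP=\NP\cap\mathrm{coNP}\ .
\end{equation}

In the quantum analogue $\TFQMA$, due to Massar and Santha \cite{MS18}, a solution is a quantum state. In \cite{MS21} they identified $\TFQMA$ with the functional version of $\QMA\cap\coQMA$, and obtained the counterpart of the second implication:
\begin{equation}\label{eq:MS}
\TFQMA\text{ is easy}\ \Longrightarrow\ \BQP=\QMA\cap\coQMA\ .
\end{equation}
They also proved that if a $\QMA$ complete problem robustly reduces to a problem in $\TFQMA$ then $\QMA=\QMA\cap\coQMA$, and asked whether robustness is needed.

These results leave open whether the difficulty of $\TFQMA$ is captured by the decision classes. Can Eq.~\eqref{eq:MS} be reversed? Failing that, does $\TFQMA$ become easy when all of $\QMA$ does, as in Eq.~\eqref{eq:classical}?

Several works bear on these questions. Irani, Natarajan, Nirkhe, Rao and Yuen \cite{INNRY} showed that witnesses can be prepared with a $\mathrm{PP}$ oracle, and that, relative to a \emph{quantum} oracle, they cannot be prepared with a $\QMA$ oracle. For classical oracles, Grishin and Zabokritskiy \cite{GZ26} obtained $\PP=\QMA\cap\coQMA$ together with a $\TFNP$ problem that is hard for quantum algorithms. Following the separations of $\QMA$ from $\QCMA$ in \cite{BHNZ,BHV}, Cakan \cite{C26} and Wang \cite{W26} obtained $\PP=\QCMA\neq\QMA$. Relative to each of these classical oracles $\QMA$ itself is hard. Wang \cite{W26} also gave a classical oracle with $\PP=\QMA\neq\mathrm{PP}$, a statement that does not bound the cost of witnesses. For state search with classical advice, see \cite{B26}.

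Our main result, Theorem~\ref{thm:main}, answers both questions negatively relative to a classical oracle $A$. We have
\begin{equation}
\PP^A=\BQP^A=\QMA^A\cap\coQMA^A=\QMA^A\ ,
\end{equation}
also for promise problems. Nevertheless there is a total verification procedure, with a unique witness on $n$ qubits, for which no circuit of size $2^{cn}$ prepares a state accepted with probability $1/3$. The circuits may be non-uniform and may query $A$ in superposition. Compared with \cite{GZ26}, the collapse extends from $\QMA\cap\coQMA$ to $\QMA$. Compared with \cite{INNRY}, the oracle is classical. No problem with classical solutions can behave in this way, since binary search would solve it.

We also strengthen the results of \cite{MS21} without oracles. The hypothesis of Eq.~\eqref{eq:MS} is formalised there with an exact acceptance threshold. We show that it then implies $\BQP=\PSPACE$. We further show that every problem in $\QMA$ reduces, non-robustly, to a problem in $\TFQMA$, which answers the question on robustness. These two results rely on exact thresholds. The main result does not.

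The difficulty in the main result is the following. For a Haar random quantum oracle, concentration of measure makes the answers to $\QMA$ questions almost independent of the oracle \cite{K21}. For a classical oracle this is impossible, because each bit of the oracle is such an answer. The algorithm therefore has access to exponentially many answers that do depend on the witness.

Our witness is close to a Gaussian vector $\psi$, and the oracle lists the absolute values of the coordinates of $\psi$ in polynomially many bases. We first show that $\psi$ cannot be prepared by querying \emph{arbitrary} Lipschitz functions of these absolute values. The reason is an approximate conservation law: viewing functions of $\psi$ as states of bosons, the queries create bosons in pairs, whereas a copy of $\psi$ requires an unpaired boson. We then show that all $\QMA$ questions can be answered using noisy signs of such Lipschitz functions.

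Some ingredients are borrowed. Describing a witness by its statistics in different bases goes back to \cite{Z25,BHNZ}, and \cite{BHNZ} already uses bosons and the parity of occupation numbers. Our verifier is the spectral estimator used in phase retrieval \cite{CLS15}. The conserved quantity is an adversary with negative weights in the spirit of \cite{HLS07}. Simplifying a $\QMA$ verifier by random restrictions is due to Aaronson, Ingram and Kretschmer \cite{AIK}, and oracles that store answers level by level appear in \cite{AIK,C26,W26}.

Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:lip} proves the lower bound for Lipschitz queries. Section~\ref{sec:oracle} constructs the oracle, Section~\ref{sec:collapse} shows that it collapses $\QMA$, and Section~\ref{sec:total} describes the total procedure. Section~\ref{sec:main} proves the main result. Sections~\ref{sec:pspace} and~\ref{sec:red} contain the results without oracles.

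\section{Preliminary Definitions}\label{sec:prelim}

Circuits use Hadamard, $T$ and CNOT gates. A classical oracle $A:\{0,1\}^*\to\{0,1\}$ is accessed through the gates $|z,b\rangle\mapsto(-1)^{bA(z)}|z,b\rangle$, where $z$ is called the address. The size of a circuit is the length of its binary description, which we take to be at least its number of gates and of qubits. For a circuit $C$ with a witness register, $\lambda_C(A)$ is its largest acceptance probability.

\begin{deff}{\bf Quantum Verification Procedure \cite{MS21}.}
A \emph{procedure} $Q$ is a polynomial time uniform family of circuits that accept or reject a string $x$ and a quantum state $\rho$. The acceptance probability has the form $\mathrm{Tr}(Q_x\rho)$, and the eigenvalues and eigenvectors of $Q$ for $x$ are those of $Q_x$. Let $a,b$ be polynomial time computable functions of $n=|x|$ with $a-b\geq1/\mathrm{poly}(n)$.

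$Q$ is an \emph{$(a,b)$-procedure} for a language $L$ if its largest eigenvalue is at least $a$ for $x\in L$ and at most $b$ for $x\notin L$. It is \emph{$a$-total} if its largest eigenvalue is at least $a$ for all $x$. A \emph{witness} is a state accepted with probability at least $a$.
\end{deff}

A problem in $\TFQMA$ asks for a witness of a total procedure. We use five known results.

\begin{thm}{\bf Hybrid argument \cite{BBBV}.}\label{thm:hybrid}
Run a circuit of size at most $s$ on a pure state with oracle $A$. Let $q(z)$ be the sum, over the queries, of the probability that the address is $z$, so that $\sum_zq(z)\le s$. Replace the oracle gates by diagonal unitaries that agree with them on all addresses outside a set $\Omega$. Then the final state, and the probability of any outcome, change by at most $2\sqrt{s\,q(\Omega)}$.
\end{thm}

\begin{thm}{\bf Switching lemma \cite{H86}.}\label{thm:switch}
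In a DNF of width $w$, leave each variable free with probability $p$ and otherwise set it to a uniform bit, independently. The restricted function has decision tree depth at least $t$ with probability at most $(5pw)^t$.
\end{thm}

\begin{thm}{\bf Matrix Hoeffding inequality \cite{T12}.}\label{thm:hoeff}
For independent centred symmetric $d\times d$ matrices $X_1,\dots,X_K$ of operator norm at most $r$, we have $\Pr[\|\sum_jX_j\|_{\rm op}\geq t]\le 2d\,e^{-t^2/(8Kr^2)}$.
\end{thm}

\begin{thm}{\bf Amplification \cite{MW05}.}\label{thm:amp}
Let $a,b$ be as above. Relative to any oracle, a procedure can be changed, keeping its eigenvectors, so that eigenvalues at least $a$ become at least $1-2^{-n}$ and eigenvalues at most $b$ become at most $2^{-n}$.
\end{thm}

\begin{thm}{\bf Exponentially small gaps \cite{FL18,L22}.}\label{thm:precise}
For every $L\in\PSPACE$ there are a procedure $V$ and a polynomial $p$ such that the largest eigenvalue of $V$ is $1$ for $x\in L$ and at most $1-2^{-p(n)}$ for $x\notin L$.
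\end{thm}

\section{Algorithms with Lipschitz queries}\label{sec:lip}

Let $d=2^n$. Consider $K$ orthonormal bases of $\R^d$. Their vectors are denoted $a_y$, where $y=(j,u)$ ranges over $Y=\{1,\dots,K\}\times\{0,1\}^n$ and $j$ labels the basis. The Gram matrix $G_{yy'}=a_y\cdot a_{y'}$ has operator norm $K$. We call the bases \emph{incoherent} if
\begin{equation}
|G_{yy'}|\le\mu:=n/\sqrt d\qquad\text{for all }y\neq y'\ .
\end{equation}
For $v\in\R^d$ let $g(v)=(a_y\cdot v)_{y\in Y}$. Let $\psi$ be a standard Gaussian vector in $\R^d$, and write $\hat\psi=\psi/|\psi|$ and $g_y=a_y\cdot\psi$.

\begin{deff}{\bf $(T,\Lambda)$-algorithm.}
A function $f:\R^Y\to\R$ is \emph{$\Lambda$-admissible} if it is even in each coordinate and $|f(g)-f(g')|\le\Lambda|g-g'|_\infty$ for all $g,g'$. A \emph{$(T,\Lambda)$-algorithm} acts on a finite dimensional space $\mathbb C^d\otimes\mathcal H$. Starting from a fixed state, it alternates fixed unitaries with $T$ gates of the form $|x\rangle\mapsto e^{if_x(g(\psi))}|x\rangle$, where all the $f_x$ are $\Lambda$-admissible. Its output $\rho(\psi)$ is the final state of the factor $\mathbb C^d$.
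\end{deff}

\begin{thm}{\bf Lipschitz queries do not prepare $\psi$.}\label{thm:lip}
There is an absolute constant $c_0$ such that, for incoherent bases, $T,\Lambda\geq1$ and $0<\epsilon<1$, every $(T,\Lambda)$-algorithm satisfies
\[
\E\,\langle\hat\psi|\rho(\psi)|\hat\psi\rangle\le\epsilon+(2nKT\Lambda/\epsilon)^{c_0}\,d^{-1/4}\ .
\]
\end{thm}

\begin{proof}
\step{Step 0: Gaussian calculus.}
We write $X\lesssim X'$ if $X\le(2nKT\Lambda/\epsilon)^{O(1)}X'$, with an absolute exponent. For a vector valued function $U$ of $\psi$, $|U|$ is the pointwise Euclidean norm, while $\|U\|^2=\E|U|^2$ and $\ip\cdot\cdot$ refer to the Gaussian $L^2$ space.

Let $\partial_y=a_y\cdot\nabla$. Its adjoint is $\partial_y^\dagger=g_y-\partial_y$, and $[\partial_y,\partial_{y'}^\dagger]=G_{yy'}$. The operator $\nu_y=\partial_y^\dagger\partial_y$ is the Hermite degree in the direction $a_y$. For each $j$ the $\nu_{j,u}$ commute and sum to the total degree $\NN$. We have
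\begin{gather}
\ip U{\NN U}=\|\nabla U\|^2,\qquad\|\NN U\|^2=\|\nabla U\|^2+\|\nabla^2U\|^2,\qquad\sum_y|\partial_yU|^2=K|\nabla U|^2,\label{eq:G1}\\
\Big\|\sum_u\partial_{j,u}^\dagger U_u\Big\|^2\le\sum_u\big(\|U_u\|^2+\|\nabla U_u\|^2\big)\ .\label{eq:G2}
\end{gather}
Eq.~\eqref{eq:G2} follows from the commutation relations and Cauchy--Schwarz, and holds for any orthonormal basis.

Let $R_y=(-1)^{\nu_y}$ be composition with the reflection $\psi\mapsto\psi-2g_ya_y$. When $y$ is clear we write $U^\pm=(U\pm R_yU)/2$. Let $E_y$ be the projector onto $\nu_y=0$, and put
\[
P_y=2\lfloor\nu_y/2\rfloor=\nu_y-\tfrac12(1-R_y)\ \geq0\ .
\]
Expanding in Hermite polynomials of $g_y$, and using $g_y=\partial_y+\partial_y^\dagger$, gives
\begin{gather}
\|U^-\|\le\|(1-E_y)U\|\le\|\partial_yU\|,\qquad\|g_yU^-\|\le3\|\partial_yU\|,\label{eq:G3}\\
\ip U{P_yU}\le\ip U{\nu_y1_{\nu_y\geq2}U}=\|(1-E_y)\partial_yU\|^2\ .\label{eq:G4}
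\end{gather}
We will track the ``number of unpaired bosons''
\[
\Gamma=\NN-\sum_yP_y\ .
\]

\step{Step 1: smoothing.}
Let $\kappa=\sqrt{2\ln(2|Y|)}$. It bounds the expected largest modulus of $|Y|$ centred Gaussians of variance at most $1$, and the expected square of that modulus is $O(\kappa^2)$. Put $\sigma=\epsilon/(T\Lambda\kappa)$ and replace each phase function $f$ by $g\mapsto\E f(g+\sigma\xi)$, with $\xi$ standard Gaussian in $\R^Y$. Each phase moves by at most $\epsilon/T$, so the quantity to be bounded moves by at most $\epsilon$.

The new function is $\Lambda$-admissible and has bounded derivatives of all positive orders. Its Hessian is $H=\sigma^{-1}\E[\nabla f(g+\sigma\xi)\xi^{\mathsf T}]$. Let $B$ be a matrix with columns $B_y$, let $\alpha$ be a unit vector, and let $s_y\in\{\pm1\}^Y$. Then
\[
\sum_y\alpha_y\,s_y\cdot HB_y\le\frac\Lambda\sigma\,\E\Big|\sum_y\alpha_y(\xi\cdot B_y)s_y\Big|_\infty\le\frac{\Lambda\kappa}\sigma\|B\|_{\rm op}\ ,
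\]
since every coordinate of the middle vector is a centred Gaussian of variance at most $\|B\|_{\rm op}^2$. From now on $f$ denotes the smoothed function and $f_y$ its partial derivatives. Optimising over $\alpha$ and the $s_y$, we have at every point
\begin{equation}\label{eq:smooth}
\sum_y|f_y|\le\Lambda,\qquad\sum_y|HB_y|_1^2\lesssim\|B\|_{\rm op}^2\ .
\end{equation}

The phase $\theta(\psi)=f(g(\psi))$ has gradient $\sum_yf_ya_y$, and $|\nabla^2\theta|\lesssim1$ by Eq.~\eqref{eq:smooth} with $B=I$. Implement each query continuously, as $e^{it\theta}$ with $0\le t\le1$. By the product rule, the state $\Phi(\psi)$ of the algorithm satisfies at all times
\begin{equation}\label{eq:Phi}
|\Phi|=1,\qquad|\nabla\Phi|+|\nabla^2\Phi|\lesssim1,\qquad|v\cdot\nabla\Phi|\le T\Lambda|g(v)|_\infty\quad(v\in\R^d)\ .
\end{equation}
All derivatives of $\Phi$ are bounded, which justifies the manipulations below.

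\step{Step 2: $\Gamma$ is almost conserved.}
During a query, $\frac{d}{dt}\ip\Phi{\Gamma\Phi}=2\im\ip{\theta\Phi}{\Gamma\Phi}$. Here $\theta$, $f_y$ and the functions derived from them are real diagonal matrices indexed by $x$, and pointwise bounds on them are meant for each $x$. Write
\[
\partial_y\theta=f_y+w_y,\qquad w_y=\sum_{y'\neq y}G_{yy'}f_{y'},\qquad r_y=f_y^+-w_y^-\ .
\]
Since $\partial_y$ exchanges even and odd functions, $\partial_y(\theta^+)=f_y-r_y$ and $\partial_y(\theta^-)=w_y+r_y$. Integrating by parts, and using that $\theta^+$ commutes with $R_y$,
\begin{align*}
\im\ip{\theta\Phi}{\NN\Phi}&=\sum_y\im\ip{f_y\Phi}{\partial_y\Phi}\ ,\\
\im\ip{\theta^+\Phi}{P_y\Phi}&=\im\ip{\theta^+\Phi}{\nu_y\Phi}=\im\ip{(f_y-r_y)\Phi}{\partial_y\Phi}\ .
\end{align*}
The terms containing $f_y$ cancel in $\Gamma$. For the odd part, Cauchy--Schwarz for $P_y$ and Eqs.~\eqref{eq:G3}, \eqref{eq:G4} give
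\begin{align*}
|\ip{\theta^-\Phi}{P_y\Phi}|&\le\|(1-E_y)(w_y\Phi+r_y\Phi+\theta^-\partial_y\Phi)\|\,\|\partial_y\Phi\|\\
&\le\big(\|\partial_y(w_y\Phi)\|+\|r_y\Phi\|+\|\theta^-\partial_y\Phi\|\big)\|\partial_y\Phi\|\ .
\end{align*}
As $\sum_y\|\partial_y\Phi\|^2\lesssim1$, we obtain
\begin{equation}\label{eq:four}
|\im\ip{\theta\Phi}{\Gamma\Phi}|^2\lesssim\sum_y\Big(\|\theta^-\partial_y\Phi\|^2+\|\partial_y(w_y\Phi)\|^2+\|w_y^-\Phi\|^2+\|f_y^+\Phi\|^2\Big)\ .
\end{equation}

The reflection $R_y$ negates $g_y$ and moves every other coordinate of $g$ by at most $2\mu|g_y|$. Now $f$ is even and $f_y$ is odd in coordinate $y$, and the rows of $H$ have $\ell_1$ norm $\lesssim1$. Hence
\begin{equation}\label{eq:refl}
|\theta^-|+|f_y^+|\lesssim\mu|g_y|\ .
\end{equation}
We bound the four sums in Eq.~\eqref{eq:four} in turn.
\begin{enumerate}
\item By Eqs.~\eqref{eq:Phi} and \eqref{eq:refl}, the first is $\lesssim\mu^2\,\E|g|_\infty^2\lesssim\mu^2$.
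\item We have $|w_y|\le\mu\Lambda$ and $|\partial_yw_y|\le\mu|HG_y|_1$, where $G_y$ is column $y$ of $G$. By Eq.~\eqref{eq:smooth} with $B=G$, the second is $\lesssim\mu^2$.
\item We have $w_y^-\Phi=(w_y\Phi)^--(R_yw_y)\Phi^-$. By Eq.~\eqref{eq:G3} its norm is at most $\|\partial_y(w_y\Phi)\|+\mu\Lambda\|\partial_y\Phi\|$, so the third is $\lesssim\mu^2$.
\item By Eqs.~\eqref{eq:G3} and \eqref{eq:refl}, $\|f_y^+\Phi^-\|\lesssim\mu\|\partial_y\Phi\|$. Even and odd functions are orthogonal, and $|\Phi_x^+|^2\le2|\Phi_x|^2+2|\Phi_x^-|^2$. Therefore
\[
\|f_y^+\Phi^+\|^2=\ip{f_y^+\Phi^+}{f_y\Phi^+}\lesssim\mu\,\E\sum_x|g_y|\,|f_{x,y}|\,|\Phi_x|^2+\mu\|g_y\Phi^-\|\,\|\Phi^-\|\ ,
\]
where $f_{x,y}$ is entry $x$ of $f_y$. Summing over $y$ with Eqs.~\eqref{eq:G3} and \eqref{eq:smooth}, the fourth is $\lesssim\mu$.
\end{enumerate}
The initial state is constant, so $\Gamma$ annihilates it. The final state, denoted $\Phi$ from here on, thus satisfies
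\begin{equation}\label{eq:cons}
|\ip\Phi{\Gamma\Phi}|\lesssim\sqrt\mu\lesssim d^{-1/4}\ .
\end{equation}

\step{Step 3: pairs in different directions are almost orthogonal.}
Put
\[
b_y=(1-E_y)\partial_y\Phi,\qquad c_y=(\nu_y+1)^{-1}\partial_y^2\Phi\ ,
\]
so that $b_y=\partial_y^\dagger c_y$. Both $c_y$ and $\partial_yc_y$ are images of $\partial_y\Phi$ under contractions that lower the Hermite degree, by one and by two respectively. Hence
\begin{equation}\label{eq:c}
\sum_y\big(\|c_y\|^2+\|\nabla c_y\|^2+\|\partial_yc_y\|^2+\|\nabla\partial_yc_y\|^2\big)\le2K\big(\|\nabla\Phi\|^2+\|\nabla^2\Phi\|^2\big)\lesssim1\ .
\end{equation}
We claim that for every $j$ and all numbers $t_u\in[-1,1]$,
\begin{equation}\label{eq:flat}
\Big\|\sum_ut_uc_{j,u}\Big\|\lesssim1\ .
\end{equation}
Indeed $c_y=g_y\partial_y\Phi-\nu_y\Phi-\partial_y^\dagger\partial_yc_y$. The first terms contribute $(S\psi)\cdot\nabla\Phi$, where $S=\sum_ut_ua_{j,u}a_{j,u}^{\mathsf T}$. The coordinates of $g(S\psi)$ are centred Gaussians of variance at most $1$, so this has norm $\lesssim1$ by Eq.~\eqref{eq:Phi}. The second terms contribute a norm of at most $\|\NN\Phi\|\lesssim1$. The third are bounded by Eqs.~\eqref{eq:G2} and \eqref{eq:c}.

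The commutation relations give
\[
X:=\sum_{y\neq y'}G_{yy'}\ip{b_y}{b_{y'}}=\sum_{y\neq y'}G_{yy'}^2\ip{c_y}{c_{y'}}+\sum_{y\neq y'}G_{yy'}\ip{\partial_{y'}c_y}{\partial_yc_{y'}}\ .
\]
Applying Eq.~\eqref{eq:flat} to the sum over $y'$, the first sum has modulus $\lesssim\mu^2\sum_y\|c_y\|\lesssim\mu^2\sqrt d$. The second has modulus at most $\mu K\sum_y\|\nabla c_y\|^2\lesssim\mu$. Thus $|X|\lesssim d^{-1/2}$.

\step{Step 4: the overlap with $\psi$.}
Let $W=\nabla\Phi-\sum_ya_y\otimes b_y$. Since $\ip{\partial_y\Phi}{b_y}=\|b_y\|^2$, Eqs.~\eqref{eq:G4} and \eqref{eq:cons} yield
\[
\|W\|^2=\|\nabla\Phi\|^2-\sum_y\|b_y\|^2+X\le\ip\Phi{\Gamma\Phi}+X\lesssim d^{-1/4}\ .
\]
Write $\Phi=\sum_v|v\rangle\otimes\Phi_v$ and $D_v=\partial/\partial\psi_v$. Let $\tau$ be the map that contracts the gradient index with the output index. It has operator norm $\sqrt d$. From $\psi_v=D_v^\dagger+D_v$ and $\sum_vD_v\Phi_v=\tau(\nabla\Phi)$ we get
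\[
\sum_v\psi_v\Phi_v=\sum_vD_v^\dagger\Phi_v+\sum_y\partial_y^\dagger(\langle a_y|\otimes I)c_y+\tau(W)\ .
\]
The two sums on the right have norm $\lesssim1$ by Eqs.~\eqref{eq:G2}, \eqref{eq:Phi} and \eqref{eq:c}. Hence $\E\langle\psi|\rho(\psi)|\psi\rangle=\|\sum_v\psi_v\Phi_v\|^2\lesssim d^{3/4}$. Finally $\Pr[|\psi|^2<d/2]\le8/d$ by Chebyshev's inequality, and the theorem follows.
\end{proof}

\section{The oracle}\label{sec:oracle}

Each bit of the oracle is the sign of a real signal plus noise. Fix a large constant $s_0$ and put $s_{k+1}=s_k^{20}$. Let $Z_k$ be the set of strings of length at most $s_k$. The \emph{level} of $z$ is the least $k$ with $z\in Z_k$. When $k$ is fixed we abbreviate
\[
s=s_k,\qquad\delta_1=s^{-6},\qquad\delta_2=s^{-11},\qquad\eta=s^{-20}=1/s_{k+1}\ .
\]

\begin{deff}{\bf Cubes and certificates.}
For $e\in\R^{Z_k}$, the \emph{cube} $\CC(e,\delta)$ is the set of tables $B\in\{0,1\}^{Z_k}$ such that $B(z)=1_{e_z>0}$ whenever $|e_z|>\delta$. A \emph{term} is an assignment of bits to at most $s^4$ addresses of $Z_k$. We encode terms by strings of length $s^6$.

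Let $C$ be a circuit of size at most $s$. A term $\beta$ is a \emph{$\delta$-certificate for $C$ at $e$} if $\lambda_C(B)>1/3$ for every $B\in\CC(e,\delta)$ that extends $\beta$. We denote by $S_{C,\beta}$ the set of $e$ such that $\beta$ is a $2\delta_1$-certificate for $C$ at $e$ and $\beta(z)=1_{e_z>0}$ on the domain of $\beta$.
\end{deff}

\begin{deff}{\bf The random oracle $A$.}\label{def:oracle}
Draw the following independently.
\begin{itemize}
\item \emph{Hidden data.} For each $n\geq s_0$, let $K$ be the least power of two with $K\geq n^8$. Draw a standard Gaussian $\psi_n\in\R^d$ and uniform signs $\chi_{n,j}(v)$, for $j\le K$ and $v\in\{0,1\}^n$. The signs define the bases $a_{j,u}(v)=d^{-1/2}\chi_{n,j}(v)(-1)^{u\cdot v}$.
\item \emph{Noise.} For each $z$ of level $k$, draw $\omega_z$ with density proportional to $e^{-s_k^2|t|}$. For each $k$ and $z\in Z_k$, draw $\zeta_{k,z}$ with density proportional to $e^{-s_{k+1}^2|t|}$.
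\end{itemize}
Each address has a \emph{signal} $p_z$ and a \emph{margin} $e_z=p_z-\omega_z$, and $A(z)=1_{e_z>0}$. There are three types of address, distinguished by their first two bits.
\begin{enumerate}
\item The address $(n,j,v)$, padded to length $n^2$, has signal $\chi_{n,j}(v)$.
\item The address $(n,y,i)$ with $1\le i\le n^3$, padded to length $n^2$, has signal $|a_y\cdot\psi_n|-i/n^2$.
\item Let $C$ have size at most $s=s_k$, let $\alpha$ assign bits to at most $s^5$ addresses of $Z_k$, and let $\pi$ be a string of length at most $s^6$. The address $(C,\alpha,\pi)$, padded to length $s_{k+1}$, has signal $(2|\pi|+2)\eta-\Delta(C,\alpha,\pi)$, where
\[
\Delta(C,\alpha,\pi)=\min\Big\{1,\ \min_\beta\mathrm{dist}_\infty(\tilde e,S_{C,\beta})\Big\},\qquad\tilde e=(e_z-\zeta_{k,z})_{z\in Z_k}\ .
\]
Here $\beta$ ranges over the terms that do not contradict $\alpha$ and whose code begins with $\pi$. Minima over, and distances to, the empty set are infinite.
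\end{enumerate}
All other strings have signal $-1$.
\end{deff}

Signals of type 3 depend only on lower levels, so $A$ is well defined. The noise $\zeta$ prevents higher levels from revealing which margins at lower levels are very small.

\begin{prop}{\bf Properties of the margins.}\label{prop:margins}
\begin{enumerate}
\item Almost surely, for all large $k$, $|\omega_z|<1/s_k$ for all $z$ of level $k$, and $|\zeta_{k,z}|<1/s_{k+1}$ for all $z\in Z_k$.
\item Let $\FF_k$ consist of the hidden data and the sums $\omega_z+\zeta_{l,z}$ with $l<k$, $z\in Z_l$. Given $\FF_k$, the margins $e_z$, $z\in Z_k$, are independent and the logarithms of their densities are $2s_k^2$-Lipschitz. Given also the restriction of $A$ to $Z_k$, they remain independent, and $\Pr[|e_z|\le\delta]\le2s_k^2\delta$ for all $\delta>0$.
\item If all random choices except $\psi_n$ are fixed, every margin is a $1$-admissible function of $g(\psi_n)$.
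\end{enumerate}
\end{prop}

\begin{proof}
1) The failure probability at level $k$ is at most $2^{s_k+2}e^{-s_k}$. Apply the Borel--Cantelli lemma.

2) By induction on the level, $\FF_k$ determines the signals on $Z_k$. Each sum in $\FF_k$ involves a single $\omega_z$, so the $\omega_z$ stay independent. By Bayes' rule, the logarithm of the conditional density of $\omega_z$ has Lipschitz constant at most $\sum_{l\le k}s_l^2\le2s_k^2$. Conditioning on $A$ fixes the sign of each margin, which preserves independence. Translating the density by $\delta$ gives $\Pr[e_z>\delta\mid\FF_k]\geq e^{-2s_k^2\delta}\Pr[e_z>0\mid\FF_k]$, and likewise on the negative side.

3) Definition~\ref{def:oracle} makes sense with any $g\in\R^Y$ in place of $g(\psi_n)$. The claim is clear for types 1 and 2. It follows for type 3 by induction, because $\Delta$ is $1$-Lipschitz in $\tilde e$ for the $\ell_\infty$ norm.
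\end{proof}

\section{$\QMA$ equals $\PP$ relative to $A$}\label{sec:collapse}

\begin{thm}{\bf Collapse of $\QMA$.}\label{thm:collapse}
There is a deterministic polynomial time oracle algorithm that almost surely, for all sufficiently large circuits $C$, accepts $C$ if $\lambda_C(A)\geq2/3$ and rejects $C$ if $\lambda_C(A)\le1/3$.
\end{thm}

\begin{proof}
\step{Step 1: the algorithm.}
We adapt the certificate-by-certificate algorithm of \cite{BBCMW}. Take the least $k$ such that $s=s_k$ is at least the size of $C$. Then $s_{k+1}$ is polynomial in that size. Start with $\alpha$ empty and repeat the following round $s$ times.
\begin{enumerate}
\item Let $\pi$ be the empty string. Reject if $A(C,\alpha,\pi)=0$.
\item Extend $\pi$ bit by bit, keeping $A(C,\alpha,\pi)=1$, until it is the code of a term $\beta$. Reject if this fails.
\item Query $A$ on the domain of $\beta$ and add the answers to $\alpha$.
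\end{enumerate}
Accept if all $s$ rounds are completed.

Let $e$ be the vector of margins on $Z_k$, and let $k$ be large enough for Proposition~\ref{prop:margins}(1). Then $|e-\tilde e|_\infty<\eta$, and
\[
\Delta(C,\alpha,\pi)\le(2|\pi|+1)\eta\ \Longrightarrow\ A(C,\alpha,\pi)=1\ \Longrightarrow\ \Delta(C,\alpha,\pi)<(2|\pi|+3)\eta\ .
\]
The value of $\Delta$ at $\pi$ is the smaller of its values at $\pi0$ and $\pi1$. So item 2 never fails, and the term it finds satisfies
\begin{equation}\label{eq:found}
\mathrm{dist}_\infty(e,S_{C,\beta})<(2s^6+4)\eta<\delta_2\ .
\end{equation}

\step{Step 2: completeness.}
The splitting of addresses by query weight follows \cite{AIK}. Condition on $\FF_k$ and on the restriction of $A$ to $Z_k$, and suppose $\lambda_C(A)\geq2/3$. Fix an optimal witness and let $q$ be its query weights. Let $\beta^*$ be the restriction of $A$ to the addresses with $q(z)>s^{-3}$. There are at most $s^4$ of them. Let $\Omega$ be the set of the other addresses with $|e_z|\le2\delta_1$.

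By Proposition~\ref{prop:margins}(2), addresses belong to $\Omega$ independently, with probability at most $4s^{-4}$. Using $\exp(t)\le1+2t$ on $[0,1]$,
\[
\E\exp(s^3q(\Omega))\le\prod_z\big(1+8q(z)/s\big)\le\exp(8)\ .
\]
So $q(\Omega)\le1/(64s)$, except with probability $\exp(8-s^2/64)$. A table in $\CC(e,2\delta_1)$ that extends $\beta^*$ differs from $A$ only on $\Omega$. By Theorem~\ref{thm:hybrid} it gives acceptance probability at least $2/3-1/4>1/3$. Thus $e\in S_{C,\beta^*}$. Since $\beta^*$ never contradicts $\alpha$, we have $\Delta\le\eta$ at the start of every round, and the algorithm accepts.

\step{Step 3: a shallow decision tree.}
Let $D$ be the disjunction of all the $\delta_1$-certificates for $C$ at $e$. It is a DNF of width at most $s^4$, determined by the cube $\CC(e,\delta_1)$. Condition now on $\FF_k$ and on this cube. The margins of its free variables are independent. Their densities on $[-\delta_1,\delta_1]$ vary by a factor at most $\exp(4s^2\delta_1)\le2$, so they lie between $1/(4\delta_1)$ and $1/\delta_1$. In the smaller cube $\CC(e,\delta_2)$, each such variable therefore stays free with probability at most $2s^{-5}$, and takes each fixed value with probability at least $1/8$.

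Such a restriction can be generated in three stages. First select each variable with probability $1/4$ and fix the others. Then apply the restriction of Theorem~\ref{thm:switch} with $p=8s^{-5}$ to the selected variables. Finally fix some of the variables still free. The second stage contributes probability at most $1/8$ to each value and $2s^{-5}$ to being free, so the other two stages can be biased to give the required distribution. Fixing variables increases neither width nor depth. Hence, except with probability $(40/s)^s$, the restriction of $D$ to $\CC(e,\delta_2)$ has decision tree depth less than $s$.

\step{Step 4: soundness.}
Suppose $\lambda_C(A)\le1/3$. Then $D(A)=0$, since $A\in\CC(e,\delta_1)$. Suppose that the algorithm accepts after finding $\beta_1,\dots,\beta_s$. By Eq.~\eqref{eq:found} there is $e'\in S_{C,\beta_i}$ with $|e-e'|_\infty<\delta_2$. As $\CC(e,\delta_1)\subseteq\CC(e',2\delta_1)$, the term $\beta_i$ occurs in $D$. Moreover the set $I_i$ on which $\beta_i$ contradicts $A$ contains only addresses with $|e_z|\le\delta_2$. So flipping $A$ on $I_i$ gives a table in $\CC(e,\delta_2)$ on which $D=1$.

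The sets $I_i$ are disjoint, because $\beta_i$ does not contradict the answers obtained in earlier rounds. On input $A$, a decision tree for $D$ on $\CC(e,\delta_2)$ must query each of them. Its depth is then at least $s$, so we are in the exceptional case of Step 3.

There are fewer than $2^{s+1}$ circuits of size at most $s$. The union of the exceptional events of Steps 2 and 3 therefore has a probability that is summable over $k$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{A total procedure with a unique witness}\label{sec:total}

\begin{thm}{\bf Verifying $\psi_n$.}\label{thm:verify}
There is a procedure $Q$ with oracle $A$ and an $n$ qubit witness such that almost surely, for all large $n$, one eigenvalue of $Q$ is at least $1-2^{-n}$, all others are at most $2^{-n}$, and the top eigenvector $\phi_n$ satisfies $|\langle\phi_n|\hat\psi_n\rangle|^2=1-O(1/n)$.
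\end{thm}

\begin{proof}
\step{Step 1: the spectral estimator.}
Write $\psi=\psi_n$ and $M_j=\sum_ug_{j,u}^2\,a_{j,u}a_{j,u}^{\mathsf T}$. Averaging each entry over the signs gives
\[
\E_\chi M_j=\frac1d\Big(|\psi|^2I+2\psi\psi^{\mathsf T}-2\,\mathrm{diag}(\psi_v^2)\Big)\ .
\]
Except with a probability summable over $n$, we have $\big||\psi|^2/d-1\big|\le1/n$ and $|\psi|_\infty\le n$. Fix such a $\psi$. By Hoeffding's inequality, $\Pr_\chi[|g_y|>n]\le2e^{-n^2/4}$. Replace $M_j$ by zero whenever some $|g_{j,u}|$ exceeds $n$. This changes its mean by at most $4d^2e^{-n^2/4}$ in operator norm, and the resulting matrices are independent and lie between $0$ and $n^2I$. Theorem~\ref{thm:hoeff} with $r=n^2$ and $t=K/n$ has failure probability at most $2de^{-n^2/8}$. So almost surely, for large $n$, we have $|g|_\infty\le n$ and, in operator norm,
\begin{equation}\label{eq:spike}
\frac1K\sum_jM_j=I+2\hat\psi\hat\psi^{\mathsf T}+O(1/n)\ .
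\end{equation}

\step{Step 2: the procedure.}
For large $n$, the noise on addresses of length $n^2$ is smaller than $1/n^2$. Addresses of type 1 then give the signs exactly, so one can measure in any of the $K$ bases. Addresses of type 2 give the number $h_y=n^{-2}\sum_iA(n,y,i)\in[0,n]$, which is within $2/n^2$ of $|g_y|$.

On any input of length $n$, choose $j$ uniformly and measure the witness in basis $j$. On outcome $u$, accept with probability $h_{j,u}^2/n^2$, rounded to $n$ bits. The acceptance operator, multiplied by $n^2$, is again of the form \eqref{eq:spike}. Hence its largest eigenvalue is at least $2.5/n^2$ and the others are at most $1.5/n^2$. Its top eigenvector satisfies $1+2|\langle\phi_n|\hat\psi\rangle|^2\geq3-O(1/n)$. Theorem~\ref{thm:amp} now gives $Q$.
\end{proof}

\section{Relative to a classical oracle, $\PP=\QMA$ and $\TFQMA$ is hard}\label{sec:main}

\begin{thm}{\bf Main result.}\label{thm:main}
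There are a classical oracle $A$, a constant $c>0$ and a $2/3$-total procedure $Q$ with oracle $A$ such that:
\begin{enumerate}
\item Every promise problem in $\QMA^A$ is solved in deterministic polynomial time with oracle $A$.
\item On inputs of length $n$, one eigenvalue of $Q$ is at least $1-2^{-n}$ and all others are at most $2^{-n}$.
\item For all large $n$, no circuit of size at most $2^{cn}$ with oracle $A$ prepares a state that $Q$ accepts with probability at least $1/3$ on an input of length $n$.
\end{enumerate}
\end{thm}

\begin{proof}
We show that almost every oracle of Definition~\ref{def:oracle} works. Item 1 is Theorem~\ref{thm:collapse}, with the finitely many exceptions built into the algorithm. Item 2 and totality are Theorem~\ref{thm:verify}, if at the finitely many exceptional lengths we let $Q$ accept exactly $|0^n\rangle$. It remains to prove item 3.

\step{Step 1: circuits that do not depend on $A$.}
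Let $U_n$ be a fixed circuit of size $T\geq n\geq s_0$, with $n$ qubit output $\rho_n$. Take the least $k$ with $s_k\geq T$, so that $s_k\le T^{20}$, and put $\delta=T^{-46}$. Replace each oracle gate by
\[
|z,b\rangle\mapsto e^{i\pi b\tilde A(z)}|z,b\rangle,\qquad\tilde A(z)=\min\Big\{1,\max\Big\{0,\frac12+\frac{e_z}{2\delta}\Big\}\Big\}\ .
\]
The gates change only on $\Omega=\{z:|e_z|\le\delta\}$. The query weights of the original run are determined by the restriction of $A$ to $Z_k$. Hence Proposition~\ref{prop:margins}(2) gives $\E\,q(\Omega)\le2T^{41}\delta$. By Theorem~\ref{thm:hybrid} and Jensen's inequality, the replacement changes $\E\langle\hat\psi_n|\rho_n|\hat\psi_n\rangle$ by at most $3/T^2$.

Fix all random choices except $\psi_n$. By Hoeffding's inequality the bases are incoherent, except with probability $2(Kd)^2e^{-n^2/2}$. By Proposition~\ref{prop:margins}(3) the modified circuit is a $(T,2T^{46})$-algorithm. Theorem~\ref{thm:lip} with $\epsilon=1/n^2$ then gives, for the original circuit,
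\[
\E\langle\hat\psi_n|\rho_n|\hat\psi_n\rangle\le\frac4{n^2}+T^{O(1)}2^{-n/4}+2(Kd)^2e^{-n^2/2}\ .
\]
There is therefore $c_1>0$ such that the right side is at most $5/n^2$ for $T\le2^{c_1n}$ and $n$ large. Consider any fixed sequence $(U_n)$ of such circuits. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:tenth}
\langle\hat\psi_n|\rho_n|\hat\psi_n\rangle\le1/10\qquad\text{for all large }n\ .
\end{equation}

\step{Step 2: circuits that depend on $A$.}
We use the usual binary search for a classical witness. Encode the circuits of size at most $2^{cn}$ by strings $w$ of length $m=\lfloor2^{cn}\rfloor+1$. Let $\mathrm{val}(w)$ be the probability that $Q$ accepts the output of $w$. For a prefix $\pi$, let $\mathrm{val}(\pi)$ be the maximum over its extensions. Put $t_i=1/3-i/(12m)$.

Deciding whether $\mathrm{val}(\pi0)\geq t_i$ or $\mathrm{val}(\pi0)\le t_{i+1}$ is a $\QMA^A$ question of size $m^{O(1)}$: the verifier measures its witness to obtain $w$ and estimates $\mathrm{val}(w)$ by repetition. Given $\pi$ of length $i$, submit this question to the algorithm of Theorem~\ref{thm:collapse}, and append $0$ if it accepts and $1$ otherwise. For large $n$ this preserves the invariant $\mathrm{val}(\pi)\geq t_{|\pi|}$.

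Let $U_n$ carry out this search and then run the circuit it has found. It does not depend on $A$, and its size $m^{O(1)}$ is at most $2^{c_1n}$ for large $n$ if $c$ is small enough. If some $w$ has $\mathrm{val}(w)\geq1/3$, then $Q$ accepts the output $\rho_n$ of $U_n$ with probability at least $1/4$. Theorem~\ref{thm:verify} then gives $\langle\hat\psi_n|\rho_n|\hat\psi_n\rangle\geq1/4-o(1)$. By Eq.~\eqref{eq:tenth} this happens for only finitely many $n$.
\end{proof}

It follows that, relative to $A$, witnesses cannot be prepared in quantum polynomial time with superposition queries to a $\QMA^A$ oracle. Such a reduction must work however the queries outside the promise are answered. By item 1 its queries could be answered in polynomial time, contradicting item 3.

\section{If $\TFQMA_W\subseteq\FBQP_W$ then $\BQP=\PSPACE$}\label{sec:pspace}

From now on there is no oracle. In \cite{MS21} the hypothesis of Eq.~\eqref{eq:MS} is written $\TFQMA_W(a)\subseteq\FBQP_W(a)$. It says that for every $a$-total procedure one can prepare, in polynomial time from $x$, a state accepted with probability at least $a$.

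\begin{thm}{\bf Exact witnesses decide $\PSPACE$.}
If $\TFQMA_W(a)\subseteq\FBQP_W(a)$ for some rational $a\in(0,1)$, then $\BQP=\PSPACE$.
\end{thm}

\begin{proof}
Let $L\in\PSPACE$. Apply Theorem~\ref{thm:precise} to $L$ and to its complement, obtaining $V_1$ and $V_0$ with a common polynomial $p$. Choose a dyadic $a'\le1$ with polynomially many bits such that $a\le a'\le a(1+2^{-p-2})$. Consider the procedure that measures one witness qubit, obtains $b$, and runs $V_b$ on the remaining qubits. If $V_b$ accepts, it accepts with probability $a'$, and otherwise it rejects. This procedure is $a$-total.

Take any witness, and let $q$ be the probability that $b$ differs from the membership bit of $x$ in $L$. Then $a\le a'(1-q2^{-p})$, whence $q\le1/4$. Preparing a witness and measuring $b$ thus decides $L$.
\end{proof}

\section{Every problem in $\QMA$ reduces to a problem in $\TFQMA$}\label{sec:red}

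\begin{deff}{\bf Reduction to a total procedure \cite{MS21}.}
Let $Q$ be an $(a,b)$-procedure for $L$ and let $Q'$ be $a'$-total. A \emph{reduction} from $Q$ to $Q'$ consists of a polynomial time function $f$ and an efficient channel that, for $x\in L$, maps every witness of $Q'$ for $f(x)$ to a witness of $Q$ for $x$. It is \emph{robust} if this holds for all states that $Q'$ accepts with probability at least $a'-\epsilon$, for some inverse polynomial $\epsilon$.
\end{deff}

We have made explicit the condition $x\in L$, which is how the definition is used in \cite{MS21}. The proof given there shows that a robust reduction places $L$ in $\coQMA$.

\begin{thm}{\bf Robustness cannot be dropped unless $\QMA=\coQMA$.}
Every $(a,b)$-procedure reduces to a total procedure. Hence the statement ``if a procedure for $L$ reduces to a total procedure then $L\in\coQMA$'' is equivalent to $\QMA=\coQMA$.
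\end{thm}

\begin{proof}
Let $Q$ be an $(a,b)$-procedure for $L$. Since $\QMA\subseteq\PSPACE$, Theorem~\ref{thm:precise} gives $V$ and $p$ for the complement of $L$. Put $\gamma=2^{-p-1}$ and $a'=1/2+\gamma a$. The witness of $Q'$ consists of a flag qubit and two registers, and $Q'$ first measures the flag.
\begin{enumerate}
\item On outcome $1$, it runs $Q$ on the first register. It accepts with probability $1/2+\gamma$ if $Q$ accepts, and with probability $1/2$ otherwise.
\item On outcome $0$, it runs $V$ on the second register. It accepts with probability $1/2+\gamma$ if $V$ accepts, and rejects otherwise.
\end{enumerate}
The first branch provides a witness when $x\in L$ and the second when $x\notin L$, so $Q'$ is $a'$-total.

Let $x\in L$. The second branch accepts with probability at most $(1/2+\gamma)(1-2\gamma)\le1/2$. So $Q'$ accepts any state with probability at most $1/2+\gamma r$, where $r$ is the probability that $Q$ accepts its first register. For a witness of $Q'$ this forces $r\geq a$. The identity map on $x$, with the channel that keeps the first register, is therefore a reduction.
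\end{proof}

\section{Conclusion}

Relative to a classical oracle, preparing the witness of a total procedure can take exponential time although every $\QMA$ question is answered in deterministic polynomial time. No relativizing argument can therefore reverse Eq.~\eqref{eq:MS}, or give a search-to-decision reduction for $\QMA$. Whether such a reduction exists without oracles remains open.

Sections~\ref{sec:pspace} and~\ref{sec:red} show that exact thresholds make $\TFQMA$ as hard as $\PSPACE$. This supports defining both search and reductions with an inverse polynomial tolerance. Theorem~\ref{thm:main} applies to that definition as well.

The collapse in Section~\ref{sec:collapse} uses nothing about the distribution of the hidden data. It would be interesting to find other tasks that are hard for algorithms with Lipschitz queries, since the same construction could then be applied to them.

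\begin{thebibliography}{99}
\bibitem{AIK} S. Aaronson, D. Ingram and W. Kretschmer, The acrobatics of BQP, CCC 2022, arXiv:2111.10409.
\bibitem{B26} M. Barhoush, Quantum state search with classical interactive advice, arXiv:2610.25657.
\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, Quantum lower bounds by polynomials, J. ACM 48 (2001).
\bibitem{BBBV} C. Bennett, E. Bernstein, G. Brassard and U. Vazirani, Strengths and weaknesses of quantum computing, SIAM J. Comput. 26 (1997).
\bibitem{BHNZ} J. Bostanci, J. Haferkamp, C. Nirkhe and M. Zhandry, Separating QMA from QCMA with a classical oracle, ECCC TR25-176.
\bibitem{BHV} J. Bostanci, A. Huang and V. Vaikuntanathan, Separating quantum and classical advice with good codes, arXiv:2602.09385.
\bibitem{C26} A. Cakan, Classical oracle separation of QMA from the QCMA hierarchy and quantum cryptography even when P = QCMA, arXiv:2611.26574.
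\bibitem{CLS15} E. Cand\`es, X. Li and M. Soltanolkotabi, Phase retrieval via Wirtinger flow: theory and algorithms, IEEE Trans. Inf. Theory 61 (2015).
\bibitem{FL18} B. Fefferman and C. Lin, A complete characterization of unitary quantum space, ITCS 2018, arXiv:1604.01384, Appendix F.
\bibitem{GZ26} V. Grishin and A. L. Zabokritskiy, From one-bit selection to total search with few solutions, arXiv:2612.40947.
\bibitem{H86} J. H\aa stad, Almost optimal lower bounds for small depth circuits, STOC 1986. For the decision tree form see R. O'Donnell, \emph{Analysis of Boolean Functions} (2014), Chapter 4.
\bibitem{HLS07} P. H\o yer, T. Lee and R. \v Spalek, Negative weights make adversaries stronger, STOC 2007.
\bibitem{INNRY} S. Irani, A. Natarajan, C. Nirkhe, S. Rao and H. Yuen, Quantum search-to-decision reductions and the state synthesis problem, CCC 2022, arXiv:2111.02999.
\bibitem{K21} W. Kretschmer, Quantum pseudorandomness and classical complexity, TQC 2021.
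\bibitem{L22} Y. Li, A simple proof of PreciseQMA = PSPACE, arXiv:2206.09230, Corollary 10.
\bibitem{MW05} C. Marriott and J. Watrous, Quantum Arthur--Merlin games, Comput. Complexity 14 (2005).
\bibitem{MS18} S. Massar and M. Santha, Total functions in QMA, arXiv:1805.00670.
\bibitem{MS21} S. Massar and M. Santha, Characterizing the intersection of QMA and coQMA, arXiv:2102.03108.
\bibitem{MP91} N. Megiddo and C. Papadimitriou, On total functions, existence theorems and computational complexity, Theor. Comput. Sci. 81 (1991).
\bibitem{T12} J. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012).
\bibitem{W26} Y. Wang, Separating QMA from the QCMA hierarchy via a switching lemma for polynomials, arXiv:2611.23693.
\bibitem{Z25} M. Zhandry, Toward separating QMA from QCMA with a classical oracle, ITCS 2025.
\end{thebibliography}

\end{document}
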